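# Calculating higher energy derivatives on a quantum computer with optimal query complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Force constants, polarizabilities and their anharmonic and nonlinear corrections are higher derivatives of a molecular eigenenergy. We determine how many queries a quantum computer needs to estimate them. For any fixed order $d\ge2$, we give an algorithm that estimates all $d$th derivatives with respect to $M$ parameters, each to error $\epsilon$, from one copy of a gapped eigenstate. At fixed gap and operator norms it makes $O(M^{(d+\lfloor d/2\rfloor)/2}/\epsilon)$ queries to the Hamiltonian, with no logarithmic factors and no dependence on the Hilbert space dimension. A cubic force field thus costs $M^2/\epsilon$ queries and a quartic one $M^3/\epsilon$. Methods that estimate many observables at once, applied row by row, give $M^{d-1/2}/\epsilon$ up to logarithms. We also count the queries to each derivative of the Hamiltonian. At high precision we prove that all these counts are optimal up to constant factors, jointly in the number of parameters, the error, the gap and the operator norms.

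## I. Introduction

Much of what is measured about a molecule is the response of its energy to a perturbation. Second derivatives give vibrational frequencies and polarizabilities, and they guide the search for minima and transition states. Third and fourth derivatives give anharmonic corrections and hyperpolarizabilities. With $M$ nuclear coordinates or field components there are of order $M^d$ derivatives of order $d$. The cost of the whole tensor therefore matters as much as the cost of one entry.

Kassal and Aspuru-Guzik [1] proposed to obtain such derivatives by applying Jordan's gradient algorithm [2] to a coherently evaluated energy. O'Brien *et al.* [3] compared several approaches and introduced two more. Their propagator and phase estimation (PPE) method has cost $\epsilon^{-2}$ in the error $\epsilon$. Their eigenstate truncation approximation (ETA) can reach $\epsilon^{-1}$, but carries a separate truncation error.

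First derivatives are now well understood. Gradient estimation [4] yields $M$ expectation values at cost $\tilde O(\sqrt M/\epsilon)$ [5,6], and has been applied to molecular forces [7]. A single copy of the ground state is enough for this [8,9]. At higher order, there are block-encoding algorithms for second-order perturbation energies [10] and for individual nonlinear response functions [11,12], and lower bounds for some single response values [13]. Zhang and Shao [14] estimate the Hessian of a black-box function from phase oracles, under smoothness assumptions on that function. We know of no matching bounds for the full tensor of energy derivatives at any order $d\ge2$.

In this work, we give such bounds for every fixed order. The saving comes from a quantum counterpart of Wigner's $2n+1$ rule [15]: each term of perturbation theory is evaluated from both ends towards the middle, for all entries of the tensor at once. We prove optimality with a family of Hamiltonians that hides independent information at that middle point.

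## II. Main

Let $H(\lambda)$ be a Hamiltonian on a finite-dimensional Hilbert space that depends smoothly on $M$ real parameters. For a tuple $I=(i_1,\dots,i_k)\in[M]^k$, write

$$W_I=\partial_{i_1}\cdots\partial_{i_k}H(\lambda)\big|_{\lambda=0}.$$

The empty tuple gives $H=H(0)$. Let $|\psi\rangle$ be a non-degenerate eigenstate of $H$ whose energy $E$ lies at least $\gamma$ from the rest of the spectrum. It need not be the ground state, and $E$ need not be known. Our targets are

$$D_I=\partial_{i_1}\cdots\partial_{i_d}E(\lambda)\big|_{\lambda=0},\qquad I\in[M]^d .$$

Throughout, $d\geq 2$ is fixed, and implied constants depend only on $d$.

### A. Access to the Hamiltonian and its derivatives

For each order $k=0,\dots,d$ we are given a block encoding with known normalization $\alpha_k$:

$$U_k=\sum_{I\in[M]^k}|I\rangle\langle I|\otimes U_I,\qquad \Pi U_I\Pi=\Pi\otimes W_I/\alpha_k .$$

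Here $\Pi$ projects $n_a$ ancilla qubits onto $|0\rangle$. Each $U_I$ is unitary and Hermitian, which can be arranged with constant overhead [16]. Queries may be controlled. If all derivatives of order $k$ vanish, we may set $\alpha_k=0$ and omit $U_k$.

We take $\gamma\le\alpha_0/2$, lowering $\gamma$ if necessary. We also fix a number $\nu>0$ such that

$$\alpha_k\le\gamma\nu^k\qquad(1\le k\le d).$$

When $H(\lambda)$ is linear in $\lambda$, one can take $\nu=\alpha_1/\gamma$. The same choice works when $\alpha_1=\dots=\alpha_d\ge\gamma$. The derivatives always satisfy $|D_I|=O(\gamma\nu^d)$.

### B. Optimal scaling of energy derivative estimation

Define

$$\beta(m)=\lfloor m/2\rfloor+\tfrac12\lceil m/2\rceil,\qquad Q_k=\frac{\alpha_k\,\nu^{d-k}}{\epsilon}\,M^{\,k+\beta(d-k)} .$$

**Theorem 1.** Let $0<\epsilon\le\gamma\nu^d$. There is a quantum algorithm that, with probability at least $0.9$, estimates all $D_I$ simultaneously to within $\epsilon$. It uses one copy of $|\psi\rangle$ and makes $O(1+Q_k)$ queries to $U_k$ for each $k=0,\dots,d$. Its remaining gates act only on ancillas, and their number is polynomial in $M$, $\alpha_0/\gamma$, $\gamma\nu^d/\epsilon$ and $n_a$.

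**Theorem 2.** Let $M\ge d$, $\alpha_1=\gamma\nu$ and $0\le k\le d$. Put $\epsilon_0=\gamma\nu^d$, and $\epsilon_k=\alpha_k\nu^{d-k}$ for $k\ge1$. There is a constant $c>0$, depending only on $d$, for which the following holds whenever

$$0<\epsilon\le c\,\epsilon_k\,M^{-\lceil (d-k)/2\rceil/2}.$$

Any algorithm that estimates all $D_I$ to within $\epsilon$ with probability at least $2/3$, on every input with these parameters, makes $\Omega(Q_k)$ queries to $U_k$. This remains true if the other oracles, a circuit preparing $|\psi\rangle$, and its inverse are free.

One algorithm thus meets all $d+1$ lower bounds at once, and there is no trade-off between the oracles. Theorem 1 is proved in Secs. IV A–E, and Theorem 2 in Sec. IV F.

| Order $d$ | $U_0$, entry by entry | $U_0$, row by row | $U_0$, this work | $U_1$, this work | $U_2$, this work |
|---|---|---|---|---|---|
| 2 | $M^2$ | $M^{3/2}$ | $M^{3/2}$ | $M^{3/2}$ | $M^{2}$ |
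| 3 | $M^3$ | $M^{5/2}$ | $M^{2}$ | $M^{5/2}$ | $M^{5/2}$ |
| 4 | $M^4$ | $M^{7/2}$ | $M^{3}$ | $M^{3}$ | $M^{7/2}$ |
| 5 | $M^5$ | $M^{9/2}$ | $M^{7/2}$ | $M^{4}$ | $M^{4}$ |
| 6 | $M^6$ | $M^{11/2}$ | $M^{9/2}$ | $M^{9/2}$ | $M^{5}$ |

*Table I. Dependence of the query counts on $M$. The two comparison columns are our accounting of existing techniques for linear $H(\lambda)$, and omit logarithmic factors. "Entry by entry" applies amplitude estimation to each block-encoded term of perturbation theory. "Row by row" fixes $d-1$ indices and treats the last with the methods of Refs. [5,6,9]. Both use $\tilde O(M^d)$ queries to $U_1$. The last three columns are tight and hide no logarithms.*

The exponent can be understood as follows. We prepare a register of coefficients $X_I$ in superposition, imprint the phase $\sum_IX_ID_I$, and Fourier transform. Consider an operator of order $k$ inside a term of perturbation theory, with $u$ indices on one side and $v\ge u$ on the other. The indices on the shorter side are kept as labels, which costs $M^u$. Those on the longer side are summed against the $X_I$. As the $X_I$ have independent signs, this sum costs only $M^{v/2}$. Including the operator's own indices gives $M^{k+u+v/2}$, which is largest in the middle of the term.

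The closest precedent for this count is the tomography algorithm of Ref. [6]. It implies that the Gram matrix of $n$ states can be estimated with $\tilde O(n^{3/2}/\epsilon)$ queries, which corresponds to $u=v$.

Several other ingredients are also known. The energy filters are those of quasi-adiabatic continuation [17], used for ground state readout in Refs. [8,9]. We avoid logarithms with the transducers of Belovs, Jeffery and Yolcu [18]. Transducers for Cayley transforms appear in Refs. [19–21], and we adapt the construction to the products that arise here. The lower bound uses dimension counting [22] for weak queries, following the strategy used for unitary tomography in Ref. [23].

### C. Force constants and polarizabilities

For nuclear displacements, $M$ is three times the number of atoms, and $H(\lambda)$ is not linear. Theorem 1 shows that the non-linearity does not change the power of $M$ in the number of Hamiltonian queries. This power is $3/2$ for the Hessian, $2$ for the cubic force field and $3$ for the quartic force field. In each case it is smaller than the power that counts the distinct outputs.

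For a uniform electric field, $M=3$ and $U_1$ encodes the dipole operators. The polarizability ($d=2$) and the hyperpolarizabilities ($d=3,4$) then cost

$$O\!\left(\frac{\alpha_0\alpha_1^d}{\gamma^d\epsilon}\right)\ \text{Hamiltonian queries},\qquad O\!\left(\frac{\alpha_1^d}{\gamma^{d-1}\epsilon}\right)\ \text{dipole queries}.$$

The resolution error of PPE and the truncation error of the ETA have no separate counterpart here, as all approximations are included in $\epsilon$. An input state at trace distance $\zeta$ from $|\psi\rangle$ lowers the success probability by at most $\zeta$. Basis set error is part of the definition of $H(\lambda)$ and is unaffected.

## III. Conclusion

We have determined the query complexity of estimating all $d$th-order derivatives of a gapped eigenenergy at high precision. The number of Hamiltonian queries grows roughly as $M^{3d/4}$, and a single eigenstate preparation suffices.

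These results concern queries. The ancilla gate count is polynomial, and depends on the system only through the stated parameters, but the polynomial is large and we have not optimized it. We make no claim of a practical saving for a particular molecule. The lower bounds are worst-case statements about block encodings, so they leave room for algorithms that use locality or an explicit list of integrals. The optimal cost for errors above the range of Theorem 2 remains open.

## IV. Methods

### A. Preliminaries

Rescaling the energy and $\lambda$ leaves each $Q_k$ unchanged. In Secs. IV A–E we therefore set $\alpha_0=\nu=1$. Then $\epsilon\le\gamma\le1/2$, and $\alpha_k\le\gamma$ for $k\ge1$.

Let $P=|\psi\rangle\langle\psi|$. Put $R_0=-P$, and $R_m=(H-E)^{-m}(1-P)$ for $m\ge1$. For a sufficiently small Hermitian perturbation $V$, Kato's series [24, Ch. II, §2.2] gives the perturbed eigenvalue as

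$$E+\sum_{p\ge1}\frac{(-1)^p}{p}\sum_{\substack{m_1+\dots+m_p=p-1\\ m_j\ge0}}\mathrm{Tr}\,[VR_{m_1}\cdots VR_{m_p}].\tag{1}$$

Set $V=H(\lambda)-H$ and differentiate at $\lambda=0$. The $d$ derivatives must be distributed over the $p$ factors of $V$ so that each factor receives at least one. Some $m_j$ is zero, and we move it to the end of the trace. This gives

$$D_I=\sum_\pi c_\pi\,\tau_{\pi,I},\qquad \tau_{\pi,I}=\langle\psi|W_{I_1}R_{m_1}W_{I_2}\cdots R_{m_{p-1}}W_{I_p}|\psi\rangle .\tag{2}$$

The finite list of terms $\pi$ and the real constants $c_\pi$ depend only on $d$. Each term specifies exponents with $m_1+\dots+m_{p-1}=p-1$, and an ordered partition of the $d$ positions into $p$ non-empty blocks. The tuples $I_1,\dots,I_p$ are the restrictions of $I$ to these blocks.

Since $\|R_m\|\le\gamma^{-m}$, we have $|D_I|\le\Lambda$ for a known $\Lambda$ with $\gamma\le\Lambda=O(\gamma)$.

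### B. Replacing resolvents by time evolution

We first construct an operator that has $\psi$ as an eigenvector with eigenvalue $X\cdot D=\sum_IX_ID_I$, for real coefficients $X_I$. The construction does not use $E$.

Fix an even, piecewise polynomial $C^3$ function $\chi$ that equals $1$ on $[-2/3,2/3]$ and vanishes outside $(-1,1)$. On $[-\pi,\pi]$ define

$$g_0(\omega)=-\chi(\omega/\gamma),\qquad g_m(\omega)=\omega^{-m}\,[1-\chi(\omega/\gamma)]\,\chi(\omega/3)\quad(m\ge1).$$

The non-zero eigenvalues of $H-E$ satisfy $\gamma\le|\omega|\le2$, so $g_m(H-E)=R_m$.

Write $g_m(\omega)=\sum_{t\in\mathbb Z}f_m(t)e^{it\omega}$. Direct differentiation gives $\|g_m^{(j)}\|_{L^2}=O(\gamma^{1/2-m-j})$ for $j\le3$. By the Cauchy–Schwarz inequality and Parseval's identity,

$$\sum_t|f_m(t)|(1+\gamma|t|)^2\le\Big[\sum_t(1+\gamma|t|)^{-2}\Big]^{1/2}\Big[\sum_t|f_m(t)|^2(1+\gamma|t|)^6\Big]^{1/2}=O(\gamma^{-m}).$$

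For a term $\pi$ and $\mathbf t=(t_0,\dots,t_{p-1})\in\mathbb Z^p$, put

$$t_p=-\sum_{j<p}t_j,\qquad |\mathbf t|=\sum_{j=0}^p|t_j|,\qquad f(\mathbf t)=-f_0(t_0)\prod_{j=1}^{p-1}f_{m_j}(t_j).$$

Multiplying the preceding bounds gives

$$\sum_{\mathbf t}|f(\mathbf t)|(1+\gamma|\mathbf t|)^2=O(\gamma^{1-p}).\tag{3}$$

Now define

$$\Omega_{\pi,I}=\sum_{\mathbf t}f(\mathbf t)\,e^{it_0H}W_{I_1}e^{it_1H}\cdots W_{I_p}e^{it_pH}.\tag{4}$$

On an eigenvector $\varphi$ of $H$ with energy $E'$, this acts as

$$\Omega_{\pi,I}\varphi=-g_0(H-E')\,W_{I_1}\,g_{m_1}(H-E')\cdots W_{I_p}\varphi .$$

For $\varphi=\psi$ the result is $\tau_{\pi,I}\psi$. For every other eigenvector it is orthogonal to $\psi$, because $g_0(E-E')=0$. Hence $\Omega_{\pi,I}^\dagger\psi=\overline{\tau_{\pi,I}}\,\psi$ as well.

We make Eq. (4) finite in two steps. First, keep only $|t_0|,\dots,|t_{p-1}|\le t_{\max}$. Second, replace each $e^{itH}$ by $(1+i\,\mathrm{sgn}(t)H/n)^{n|t|}$, where $n\ge2d\,t_{\max}$ is an integer. We call the factors $1\pm iH/n$ *steps*, and the resulting operator $\tilde\Omega_{\pi,I}$.

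Each step has norm at most $(1+n^{-2})^{1/2}$. A summand contains $n|\mathbf t|\le n^2$ steps, so the product of these norm bounds is less than $2$. Each step is also within $1/(2n^2)$ of $e^{\pm iH/n}$. Together with Eq. (3), this gives

$$\|\tilde\Omega_{\pi,I}-\Omega_{\pi,I}\|=O\big(\gamma\,[(\gamma t_{\max})^{-2}+t_{\max}/n]\big).$$

Finally, set

$$B(X)=\tfrac12\sum_{\pi,I}c_\pi X_I\tilde\Omega_{\pi,I},\qquad A(X)=B(X)+B(X)^\dagger .$$

As the $D_I$ are real,

$$\|A(X)\psi-(X\cdot D)\psi\|=O\big(\gamma\|X\|_1[(\gamma t_{\max})^{-2}+t_{\max}/n]\big).\tag{5}$$

### C. Splitting each term in the middle

We describe the evaluation of $B(X)$ by a *network*. This is an ordered list of nodes $s$. Each node has an order $k(s)$, a tuple $I(s)$ of that length, and the operator $\hat W_s=W_{I(s)}/\alpha_{k(s)}$. The network also has known scalar coefficients $b_s$, $c_s$ and $N_{ss'}$, with $N$ strictly lower triangular. An input $\varphi$ determines forward and backward vectors

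$$y_s=c_s\varphi+\sum_{s'<s}N_{ss'}\hat W_{s'}y_{s'},\qquad y'_s=\overline{b_s}\,\varphi+\sum_{s'>s}\overline{N_{s's}}\,\hat W_{s'}y'_{s'} .\tag{6}$$

The network computes the operator $B$ given by the first of the equations

$$B\varphi=\sum_sb_s\hat W_sy_s,\qquad B^\dagger\varphi=\sum_s\overline{c_s}\,\hat W_sy'_s .\tag{7}$$

The second follows by taking the adjoint of $B=b^T\hat W(1-N\hat W)^{-1}c$, where $\hat W=\bigoplus_s\hat W_s$. Likewise $y'_s=\Theta_s^\dagger\varphi$, where $\Theta_s$ is the operator that carries the output of node $s$ to the output of the network.

For any $\rho_s>0$ we may rescale

$$c_s\to\rho_sc_s,\qquad N_{ss'}\to\rho_sN_{ss'}/\rho_{s'},\qquad b_s\to b_s/\rho_s .$$

This preserves $B$, multiplies $y_s$ by $\rho_s$, and divides $y'_s$ by $\rho_s$.

For random $X$ and input $\varphi=\psi$, define the *load* of order $k$ as

$$\mathcal L_k=\mathbb E_X\sum_{s:\,k(s)=k}\big(\|y_s\|^2+\|y'_s\|^2\big).$$

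**Lemma 1.** Let the $X_I$ be independent, with mean zero and variance at most $\sigma^2$. Then $B(X)$ has a network of size polynomial in $M$, $t_{\max}$ and $n$, with nodes independent of $X$ and coefficients affine in $X$, such that

$$\mathcal L_k=O\big(\sigma\,\alpha_kM^{k+\beta(d-k)}\big).$$

The implied constant does not depend on $t_{\max}$ or $n$.

*Proof.* We use a separate network for each pair $(\pi,\mathbf t)$ and add the outputs. Such a pair contributes

$$\mu\sum_IX_I\,F_1(J_1)\cdots F_r(J_r),\qquad\mu=c_\pi f(\mathbf t)/2 .$$

We discard the pair if $\mu=0$ or if it contains an omitted oracle. Each factor $F_\ell$ is of one of two kinds:

- a step, for which the tuple $J_\ell$ is empty and $a_\ell=\pm i/n$;
- a derivative $W_{J_\ell}$ of order $k_\ell\ge1$, for which $a_\ell=\alpha_{k_\ell}$.

Thus $F_\ell$ equals $1+a_\ell\hat W$ or $a_\ell\hat W$. Set $k_\ell=0$ for steps. Let $\kappa_\ell$ be the norm bound $(1+n^{-2})^{1/2}$ or $\alpha_{k_\ell}$, respectively. The tuples $J_1,\dots,J_r$ together determine $I$, and conversely.

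Let $u_\ell=\sum_{j<\ell}k_j$ and $v_\ell=\sum_{j>\ell}k_j$, so that $u_\ell+v_\ell=d-k_\ell$. The difference $u_\ell-v_\ell$ is non-decreasing in $\ell$. We evaluate the product from right to left, in two stages.

*While $u_\ell>v_\ell$*, we use one node for each value of $(J_\ell,\dots,J_r)$. Its vectors are

$$y=F_{\ell+1}\cdots F_r\psi,\qquad y'=\overline{\mu a_\ell}\sum_{J_1,\dots,J_{\ell-1}}X_I\,(F_1\cdots F_{\ell-1})^\dagger\psi .$$

*Once $u_\ell\le v_\ell$*, we use one node for each value of $(J_1,\dots,J_\ell)$. Its vectors are

$$y=\sum_{J_{\ell+1},\dots,J_r}X_I\,F_{\ell+1}\cdots F_r\psi,\qquad y'=\overline{\mu a_\ell}\,(F_1\cdots F_{\ell-1})^\dagger\psi .$$

This is a valid network. In the first stage, each $y$ is obtained by applying one factor to a preceding $y$. In the second, it is a sum of such vectors over $J_{\ell+1}$. The $X_I$ enter once, at the change of stage. Every $y$ is therefore a known linear combination of the input and earlier node outputs. The expressions for $y'$ follow from $y'_s=\Theta_s^\dagger\psi$.

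In either stage, factor $\ell$ has $M^{k_\ell+\min(u_\ell,v_\ell)}$ nodes. At each node, one of the two vectors is a sum of $M^{\max(u_\ell,v_\ell)}$ fixed vectors multiplied by distinct $X_I$. The cross terms vanish in the expected squared norm. We thus have known upper bounds on the root-mean-square norms of $y$ and $y'$, whose product is

$$\sigma\,|\mu a_\ell|\,M^{\max(u_\ell,v_\ell)/2}\prod_{j\ne\ell}\kappa_j .$$

Rescale each node so that its two bounds are equal. Its contribution to the load is then at most twice this product. Moreover,

$$\min(u_\ell,v_\ell)+\tfrac12\max(u_\ell,v_\ell)=\tfrac12\big[d-k_\ell+\min(u_\ell,v_\ell)\big]\le\beta(d-k_\ell).$$

Factor $\ell$ therefore contributes at most

$$2\sigma|\mu a_\ell|\,M^{k_\ell+\beta(d-k_\ell)}\prod_{j\ne\ell}\kappa_j .$$

For $k\ge1$, there are at most $d$ factors of order $k$, and each has $|a_\ell|\prod_{j\ne\ell}\kappa_j\le2\alpha_k\gamma^{p-1}$. By Eq. (3), the sum of $|\mu|$ over $\mathbf t$ is $O(\gamma^{1-p})$. This gives the stated load.

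For $k=0$, there are $n|\mathbf t|$ steps, and each has $|a_\ell|\prod_{j\ne\ell}\kappa_j\le2\gamma^p/n$. By Eq. (3), the sum of $|\mu||\mathbf t|$ is $O(\gamma^{-p})$. Hence $\mathcal L_0=O(\sigma M^{\beta(d)})$. ∎

### D. Converting the network into a phase

Consider the states

$$\xi=\sum_X\phi(X)|X\rangle|\psi\rangle,\qquad \xi'=\sum_X\phi(X)e^{iX\cdot D}|X\rangle|\psi\rangle ,$$

and take the loads with respect to the distribution $|\phi(X)|^2$.

**Lemma 2.** Suppose that $\|A(X)\psi-(X\cdot D)\psi\|\le\eta$ and $|X\cdot D|\le\Phi$ on the support of $\phi$. Let $T$ be a positive integer, let $K_0,\dots,K_d$ be powers of two, and put $K=\max_kK_k$. There is a circuit with $K_k$ queries to each $U_k$ that maps $\xi$ to $\xi'$ with norm error at most

$$2\Big(\sum_k\mathcal L_k/K_k\Big)^{1/2}+\sqrt K\,\Big(\eta+\frac{\Phi^2}{4T}\Big).\tag{8}$$

Its other operations do not act on the system register.

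*Proof.* We first fix $X$. Add a label register with one *public* value and two *private* values for each node. We write states as direct sums over these values. A system vector is understood to have its block-encoding ancillas in $|0\rangle$.

*One slice.* On the two private summands of node $s$, let $O$ act as $\sigma_x\otimes U_{I(s)}$, where $\sigma_x$ exchanges the summands. Then $O$ is Hermitian and $O^2=1$. For an input $\varphi$, define

$$\zeta=\bigoplus_s\big(U_{I(s)}y_s,\;U_{I(s)}y'_s\big),\qquad\text{so that}\qquad O\zeta=\bigoplus_s(y'_s,\;y_s).$$

Order the labels as public, first private, second private, and define the known Hermitian operator

$$G=\begin{pmatrix}0&b^T&c^\dagger\\ \bar b&0&N^\dagger\\ c&N&0\end{pmatrix}\otimes\Pi .$$

The projector $\Pi$ turns each $U_{I(s)}$ in $\zeta$ into $\hat W_s$. Equations (6) and (7) therefore say that

$$G(\varphi\oplus\zeta)=A\varphi\oplus O\zeta .$$

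Let $S=(1+iG)(1-iG)^{-1}$, which is unitary, and put $w=(1+iO)\zeta$. Since $-iOw=(1-iO)\zeta$, we obtain

$$S\big[(1-iA)\varphi\oplus(-iO)w\big]=(1+iA)\varphi\oplus w.\tag{9}$$

So a query followed by $S$ returns the private vector $w$ unchanged. Its part at node $s$ has squared norm $2(\|y_s\|^2+\|y'_s\|^2)$.

*Many slices.* Divide $b$ and $c$ by $\sqrt{2T}$. This divides $A$ by $2T$, and $w$ by $\sqrt{2T}$. Put $\theta=X\cdot D/(2T)$. For $j=1,\dots,T$, use Eq. (9) with $\varphi=e^{i(2j-1)\theta}\psi$. Its public input and output are each within $\eta/(2T)+\Phi^2/(8T^2)$ of $e^{2i(j-1)\theta}\psi$ and $e^{2ij\theta}\psi$, respectively.

Give each slice its own private space, and let $\mathcal S$ be the product of the $T$ unitaries $S$. The query of a slice commutes with the unitaries of the other slices, so all queries may be made first. Now take the superposition over $X$. Errors for different $X$ are orthogonal, so we obtain a private vector $\mathbf w$ with

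$$\big\|\mathcal S[\xi\oplus(-iO)\mathbf w]-\xi'\oplus\mathbf w\big\|\le\eta':=\eta+\frac{\Phi^2}{4T}.\tag{10}$$

The part $\mathbf w^{(k)}$ on nodes of order $k$ has squared norm $\mathcal L_k$.

*Removing the private vector.* This step follows Ref. [18]. Take $K$ copies of the public summand and $r_k=K/K_k$ copies of the private space of order $k$. Use Hadamard gates to put $\xi/\sqrt K$ in each public copy. For $j=0,\dots,K-1$, do the following:

1. For each $k$ such that $r_k$ divides $j$, apply $-iO$ to all $r_k$ private copies of order $k$. This takes one controlled query to $U_k$, with $I(s)$ computed from the label.
2. Apply $\mathcal S$ to public copy $j$, together with private copy $j\bmod r_k$ of each order $k$.

Suppose that every private copy of order $k$ initially held $\mathbf w^{(k)}/\sqrt K$. By Eq. (10), each iteration would convert one public copy to $\xi'/\sqrt K$ and restore the private copies it used, with error at most $\eta'/\sqrt K$. The total error would be at most $\sqrt K\eta'$.

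The private copies actually start empty. The missing vector has squared norm $\sum_kr_k\mathcal L_k/K=\sum_k\mathcal L_k/K_k$. Dropping it from both the initial and the final state adds at most twice its norm to the error. Undoing the Hadamard gates gives Eq. (8). ∎

### E. Readout and total cost

By Lemmas 1 and 2, the query counts depend on the distribution of $X$ through its variance only. We can therefore use a window that has compact support in the *measured* variable, which avoids a logarithmic cost for making all entries correct at once.

Put $\Delta=\epsilon/\Lambda\le1$. Let $h$ be the $2\pi$-periodic function that equals $\Delta^{-1/2}\cos(\pi\theta/2\Delta)$ for $|\theta|\le\Delta$ and vanishes on the rest of $[-\pi,\pi]$. Write $h(\theta)=(2\pi)^{-1/2}\sum_xh_xe^{ix\theta}$. The coefficients are real and even. Parseval's identity and the Cauchy–Schwarz inequality give

$$\sum_xh_x^2=1,\qquad\sum_xx^2h_x^2=\frac{\pi^2}{4\Delta^2},\qquad\Big(\sum_{|x|>L}|h_x|\Big)^2\le\frac{\pi^2}{2\Delta^2L}.$$

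Take $L=\lceil1000M^d/\Delta^2\rceil$, so that $\mathcal N=\sum_{|x|\le L}h_x^2\ge1/2$. For each $I$, prepare a register in the state $\mathcal N^{-1/2}\sum_{|x|\le L}h_x|x\rangle$, and set $X_I=x/\Lambda$. The $X_I$ are independent, with mean zero and variance at most $\sigma^2=\pi^2/(2\epsilon^2)$. Also $|X\cdot D|\le\Phi=M^dL$.

In the state $\xi'$, measure each register in its Fourier basis. The outcome $\theta_j=2\pi j/(2L+1)$, with $|j|\le L$, has amplitude

$$[\mathcal N(2L+1)]^{-1/2}\sum_{|x|\le L}h_x\,e^{ix(D_I/\Lambda-\theta_j)} .$$

We report $\Lambda\theta_j$. If this is more than $\epsilon$ from $D_I$, then $h(D_I/\Lambda-\theta_j)=0$. There is no wrap-around, as $|D_I|/\Lambda\le1$ and $\Delta\le1$. The truncated sum is then bounded by the tail $\sum_{|x|>L}|h_x|$. Summing over such outcomes gives a failure probability of at most $\pi^2/(\Delta^2L)$. The probability that any of the $M^d$ entries fails is below $0.01$.

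It remains to choose the parameters. Let $K_k$ be the least power of two that is at least $10^4(d+1)$ times the bound on $\mathcal L_k$ in Lemma 1. Then $K_k=O(1+Q_k)$, and the first term of Eq. (8) is at most $0.02$.

These $K_k$ do not depend on $t_{\max}$, $n$ or $T$. Using Eq. (5), we may now choose $t_{\max}$, then $n$, then $T$, so that the second term of Eq. (8) is at most $0.01$. All three are polynomial in $M$, $1/\gamma$ and $\gamma/\epsilon$.

The label register consequently has polynomial dimension. The operator $\mathcal S$ is the identity outside the range of $\Pi$. On that range, it is a unitary on the label register whose matrix can be computed classically from $X$ in polynomial time, to inverse-polynomial accuracy. We reversibly compute a decomposition of this matrix into two-level rotations, apply them conditioned on $\Pi$, and uncompute. The states and Fourier transforms above also act on registers of polynomial dimension. Polynomially many ancilla gates thus suffice for a total synthesis error of $0.01$.

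The state before measurement is within $0.04$ of $\xi'$, so the success probability exceeds $0.9$. This proves Theorem 1. ∎

### F. Lower bound

We return to the original units. Put $m=d-k$, $u=\lfloor m/2\rfloor$, $v=\lceil m/2\rceil$ and $\mu=\lfloor M/d\rfloor$.

#### 1. A family of Hamiltonians

Choose $d$ disjoint groups of $\mu$ parameters. Call $u$ of them left groups, $v$ right groups, and $k$ hidden groups.

The basis states form two trees with the common root $|\psi\rangle$. For $0\le s\le u$, the left tree has a state $|\mathsf L,J\rangle$ for each tuple $J$ with one index from each of the first $s$ left groups. The empty tuple labels the root. For $j$ in the $s$th left group, set

$$V_j=\alpha_1\sum_{|J|=s-1}\big(|\mathsf L,Jj\rangle\langle\mathsf L,J|+\text{h.c.}\big).$$

The right tree and its operators $V_j$ are defined in the same way. Each $V_j$ has norm $\alpha_1$.

Let $I$ range over tuples with one index from each hidden group. For $k=0$ there is only the empty tuple. Given signs $z_{IJJ'}=\pm1$, couple the leaves of the two trees by

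$$Z_I=\sum_{|J|=u,\;|J'|=v}z_{IJJ'}\big(|\mathsf L,J\rangle\langle\mathsf R,J'|+\text{h.c.}\big).$$

For $m=0$, use $Z_I=z_IP$ instead. There are $N_b=\mu^d$ signs in total.

An $r\times s$ matrix of independent uniform signs has norm at most $C(\sqrt r+\sqrt s+t)$ with probability at least $1-2e^{-t^2}$, for an absolute constant $C$ [25, Thm. 4.4.5]. So there is a bound $\Gamma=O(\mu^{v/2})$ such that each $Z_I$ satisfies $\|Z_I\|\le\Gamma$ with probability at least $2^{-0.01}$. The set $\mathcal Z$ of sign strings for which all $Z_I$ satisfy it has size at least $2^{0.99N_b}$.

Take $z\in\mathcal Z$ and $\delta>0$ with $\delta\Gamma\le1/8$. Writing $\lambda^I=\lambda_{i_1}\cdots\lambda_{i_k}$, define

$$H(\lambda)=-2\gamma P+\sum_j\lambda_jV_j+\begin{cases}\alpha_k\,\delta\sum_I\lambda^IZ_I,&k\ge1,\\[2pt]-2\gamma\,\delta Z(1+\delta Z)^{-1},&k=0,\end{cases}$$

where $Z=Z_\emptyset$. For $k=0$ we have $u\ge1$, so $Z\psi=0$.

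In both cases $\psi$ is the ground state, $E=-2\gamma$, the gap exceeds $\gamma$, and all norm bounds hold. The reduced resolvent is

$$R_1=\frac{1-P}{2\gamma}\quad(k\ge1),\qquad R_1=\frac{(1+\delta Z)(1-P)}{2\gamma}\quad(k=0).$$

We now evaluate the derivative with indices $(I,J,J')$, one from each group, using Eq. (1). A non-zero term must contain each $V_j$ with $j$ in $J$ or $J'$ exactly once. If $k\ge1$, it must also contain $W_I=\alpha_k\delta Z_I$ exactly once. It has no other derivative factors.

Sort the basis states into layers by tree and depth, merging the two leaf layers if $k=0$. All resolvent factors preserve the layers. The derivative factors join the layers into a cycle through the root, with one factor on each edge.

A non-zero trace therefore goes once around this cycle, in one of two directions, and visits the root once. Exactly one exponent in Eq. (1) is then zero, and the others equal one. The $p$ cyclic rotations cancel the factor $1/p$. The indices $J$ and $J'$ fix the path through each tree. Hence, exactly,

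$$D_{IJJ'}=\begin{cases}2\,(-\nu/2)^{m}\,\alpha_k\,\delta\,z_{IJJ'},&1\le k<d,\\ \alpha_d\,\delta\,z_I,&k=d,\\ -4\gamma\,(-\nu/2)^d\,\delta\,z_{JJ'},&k=0.\end{cases}$$

Choose $\delta=\Theta(\epsilon/\epsilon_k)$ so that these derivatives have magnitude $2\epsilon$. The hypothesis of Theorem 2 ensures that $\delta\Gamma\le1/8$ when $c$ is small enough. An algorithm with error $\epsilon$ now recovers the whole string $z$. Only $U_k$ depends on $z$; the other oracles and the state $\psi$ do not.

#### 2. Counting the accessible states

Encode each Hermitian contraction $C$ by

$$U(C)=\sigma_z\otimes C+\sigma_x\otimes\sqrt{1-C^2}.$$

The blocks that depend on $z$ have $C=\delta Z_I$ for $k\ge1$. For $k=0$ they have $C=-(2\gamma/\alpha_0)\,\delta Z(1+\delta Z)^{-1}$, on the complement of the root.

Replace $z$ by $\omega z$, with $\omega$ complex and $|\omega|\le2$, and define the square root by its power series. In both cases $\|C\|\le1/3$, and so $\|U(C)-U(0)\|\le\|C\|+\|C\|^2\le2\|C\|$. Substituting the value of $\delta$ gives

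$$\|U_k(\omega z)-U_k(0)\|\le\varrho,\qquad\varrho=O\!\left(\frac{\epsilon\,\mu^{v/2}}{\alpha_k\nu^{m}}\right).$$

The coefficient of $\omega^j$ in $U_k(\omega z)$ is a homogeneous polynomial of degree $j$ in the signs.

Consider an algorithm with $q$ queries to $U_k$, with all measurements deferred. Its final state has an expansion $\Psi(\omega z)=\sum_j\omega^j\Psi_j(z)$, where $\Psi_j$ is homogeneous of degree $j$. As $U_k(0)$ is unitary,

$$\|\Psi(\omega z)-\Psi(0)\|\le(1+\varrho)^q-1\le e^{q\varrho}-1\qquad(|\omega|\le2).$$

Cauchy's estimate gives $\|\Psi_j(z)\|\le2^{-j}(e^{q\varrho}-1)$ for $j\ge1$.

Suppose that $q\varrho\le c'N_b$. Let $\tilde\Psi(z)$ be the expansion at $\omega=1$, truncated after degree $\lfloor N_b/20\rfloor$. For a small enough absolute constant $c'$, and every $N_b\ge1$,

$$\|\Psi(z)-\tilde\Psi(z)\|\le2^{1-N_b/20}\,(e^{c'N_b}-1)\le0.01 .$$

Each sign squares to one. All the vectors $\tilde\Psi(z)$ therefore lie in one subspace of dimension at most

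$$\sum_{j\le N_b/20}\binom{N_b}{j}\le2^{0.29N_b}.$$

Let $\mathcal P$ project onto this subspace, and let $\mathcal M_z$ be the mutually orthogonal projectors for the answers $z$. Success with probability $2/3$ implies $\|\mathcal M_z\tilde\Psi(z)\|^2\ge(\sqrt{2/3}-0.01)^2>0.65$. Summing over $z\in\mathcal Z$,

$$0.65\cdot2^{0.99N_b}\le\sum_{z\in\mathcal Z}\|\mathcal M_z\tilde\Psi(z)\|^2\le1.01^2\sum_{z\in\mathcal Z}\mathrm{Tr}[\mathcal M_z\mathcal P]\le1.01^2\cdot2^{0.29N_b}.$$

This requires $2^{0.7N_b}<1.57$, which is false for every $N_b\ge1$. We conclude that

$$q>\frac{c'N_b}{\varrho}=\Omega\!\left(\frac{\alpha_k\nu^{m}}{\epsilon}\,\mu^{\,d-v/2}\right).$$

Since $d-v/2=k+\beta(d-k)$ and $\mu\ge M/(2d)$, this is $\Omega(Q_k)$, which proves Theorem 2. ∎
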